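\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\covol}{covol}
\De​clareMathOperator{\dist}{dist}
\def\bR{\mathbb{R}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}

\title[Closed geodesics and entropy]{Closed geodesics can grow more slowly\\ than entropy in nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the entropy of the geodesic flow of a compact locally CAT(0) space with the exponential growth rate of its free homotopy classes of closed geodesics. The two numbers are known to agree in rank one. We show that they can differ in higher rank. For graphs of flat tori we give a necessary and sufficient condition for equality, in terms of holonomy. For a family of four-dimensional examples we compute both numbers and prove a large deviation estimate. The fundamental groups of these examples have generating sets for which the conjugacy growth rate is strictly smaller than the growth rate.
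\end{abstract}

\maketitle

\section{Introduction}

This paper is about counting closed geodesics in a compact, geodesically complete, locally CAT(0) space $M$. Let $X$ be its universal cover, $\Gamma$ its fundamental group and $o$ a point of $X$. The \emph{entropy} of $M$ is
\[
 h=\lim_{R\to\infty}\frac1R\log\#\{\gamma\in\Gamma\colon d(o,\gamma o)\le R\}.
\]
It equals the topological entropy of the geodesic flow \cite{Man,Leu}. Closed geodesics may come in parallel families, so one counts them up to free homotopy. Let $\Pi(R)$ be the set of free homotopy classes that contain a loop of length at most $R$. The \emph{periodic entropy} of $M$ is
\[
 h_{per}=\limsup_{R\to\infty}\frac1R\log\#\Pi(R).
\]
Each class in $\Pi(R)$ has a representative that moves $o$ by at most $R+2\operatorname{diam}M$. Hence $h_{per}\le h$. We consider the problem of whether equality always holds.

For negatively curved manifolds, equality follows from Margulis' asymptotic formula \cite{Mar}. Knieper proved it for rank one manifolds \cite{Kni97}. Ricks \cite{Ric} and Gekhtman and Yang \cite{GY} proved it for locally CAT(0) spaces with a rank one closed geodesic, together with much finer estimates.

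In higher rank, closed geodesics lie in compact flats, and a single free homotopy class may fill a very large flat. For locally symmetric spaces, the full exponential growth rate is recovered if one counts separated closed geodesics \cite{Kni05}, or if each flat is weighted by its volume \cite{Dei}. To determine $h_{per}$ one has to remove these weights. For arithmetic lattices the weights are regulators, and their typical size is not known. To our knowledge, no compact locally CAT(0) space with $h_{per}<h$ has been exhibited.

We give such spaces. They belong to a class in which the size of the flats can be controlled. Let $T$ be a locally finite tree with edges of length one and with all degrees at least three. Let $\Gamma$ be a group that acts on $T$ cocompactly and without inversions, and on $\bR^n$ by isometries. Suppose that each vertex stabilizer acts on $\bR^n$ faithfully, as a lattice of translations. The diagonal action on $X=\bR^n\times T$ is then free, proper and cocompact. We call $M=\Gamma\backslash X$ a \emph{graph of flat tori}. Leary and Minasyan \cite{LM} used spaces of this kind to obtain CAT(0) groups that are not biautomatic.

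The \emph{holonomy} $\rho\colon\Gamma\to O(n)$ is the linear part of the action on $\bR^n$. Put $\Lambda=\rho(\Gamma)$, and let $\Lambda^0$ be the intersection of $\Lambda$ with the identity component of its closure. Let $U$ be the space of vectors fixed by the commutator subgroup $[\Lambda^0,\Lambda^0]$, and put $W=U^\perp$. Our first result decides the problem for all graphs of flat tori.

\begin{theorem}\label{thm:criterion}
Let $M$ be a graph of flat tori. Then
\begin{equation}\label{eq:bounds}
 \tfrac23h\le h_{per}\le h.
\end{equation}
If some element of $\Lambda$ fixes no nonzero vector of $W$, then
\begin{equation}\label{eq:equal}
 \lim_{R\to\infty}\frac1R\log\#\Pi(R)=h.
\end{equation}
If every element of $\Lambda$ fixes a nonzero vector of $W$, then
\begin{equation}\label{eq:gap}
 h_{per}<h.
\end{equation}
\end{theorem}

Every rotation of $\bR^3$ has an axis. Therefore \eqref{eq:gap} holds whenever $n=3$ and $\Lambda$ is a dense subgroup of $SO(3)$. The reason for the gap is that a closed geodesic can slide along the axis of its holonomy. For all but an exponentially small proportion of closed geodesics, it must slide an exponentially long way before it returns to itself. Section~\ref{sec:examples} contains examples. One of them shows that $h_{per}$, unlike $h$, can drop when one passes to a double cover.

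Our second result computes the gap in an explicit family. For each prime $p\equiv1\pmod4$, we build a four-dimensional graph of flat tori $M_p$ from the integral quaternions of norm $p$ (Example~\ref{ex:quaternion}). Its holonomy group is free of rank $(p+1)/2$, with a preferred basis. For a free homotopy class $c$, let $\chi(c)$ be the cyclically reduced length of its holonomy in this basis. Put
\[
 \lambda_p=p^{3/2}+(p-1)\sqrt{p+1}.
\]

\begin{theorem}\label{thm:exact}
The space $M_p$ has entropy $h=\log(p^2+p-1)$, and the following statements hold.
\begin{enumerate}
\item $\displaystyle\lim_{R\to\infty}\frac1R\log\#\Pi(R)=\log\lambda_p$.
\item For every $\theta>0$,
\[
 \limsup_{R\to\infty}\frac1R\log\#\{c\in\Pi(R)\colon\chi(c)\ge\theta R\}<\log\lambda_p.
\]
\item The group $\pi_1(M_p)$ has a finite generating set for which the ball of radius $R$ contains $(p^2+p-1)^{R+o(R)}$ elements and meets $\lambda_p^{R+o(R)}$ conjugacy classes.
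\end{enumerate}
\end{theorem}

For $p=5$ the two growth rates are $29$ and $5\sqrt5+4\sqrt6=20.97\ldots$. The ratio $h_{per}/h$ tends to $3/4$ as $p\to\infty$.

Item (3) concerns conjugacy growth, for which we refer to \cite{GS}. The conjugacy growth rate equals the growth rate for hyperbolic groups \cite{CK}, and for the soluble Baumslag--Solitar groups $BS(1,k)$ with their standard generators \cite{CEH}. The two rates can differ for finitely generated groups, as Osin's groups with two conjugacy classes show \cite{Osi}. By item (3), they can differ for a torsion-free CAT(0) group.

Our examples are not manifolds, and we do not determine $h_{per}$ for irreducible locally symmetric manifolds of higher rank. We also do not determine the best constant in \eqref{eq:bounds}, which lies between $2/3$ and $3/4$.

Section~\ref{sec:prelim} collects facts about the tree and the holonomy. Section~\ref{sec:counting} contains the counting estimates, the examples and the proof of Theorem~\ref{thm:criterion}. Section~\ref{sec:axes} estimates the axes of quaternionic rotations. Theorem~\ref{thm:exact} is proved in Section~\ref{sec:deviations}.

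\section{Geometric preliminaries}\label{sec:prelim}

We use \cite{BH} for CAT(0) geometry and \cite{Ser} for actions on trees. The letter $C$ denotes a positive constant that does not depend on $R$ or on the element being counted. Its value may change from line to line.

\subsection{Closed geodesics}

Fix a vertex $x_0$ of $T$ and an oriented edge $e_0$ with origin $x_0$. Let $L\subset\bR^n$ be the lattice by which the stabilizer $\Gamma_{x_0}$ acts. For $v\in L$, let $\tau(v)\in\Gamma_{x_0}$ be the corresponding element. For $\gamma\in\Gamma$, put
\[
 |\gamma|=d(x_0,\gamma x_0),\qquad \|\gamma\|=|\gamma\cdot0|.
\]
Both functions are symmetric and subadditive. The identity $\gamma\tau(v)\cdot0=\gamma\cdot0+\rho(\gamma)v$ has two consequences, uniform in $\gamma$:
\begin{gather}
 \#\{\gamma'\in\gamma\Gamma_{x_0}\colon\|\gamma'\|\le r\}\le C(1+r)^n,\label{eq:coset}\\
 \min\{\|\gamma'\|\colon\gamma'\in\gamma\Gamma_{e_0}\}\le C.\label{eq:normalize}
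\end{gather}
For a subgroup $N$ of $\Gamma$, define
\[
 \delta(N)=\limsup_{R\to\infty}\frac1R\log\#\{x\in Nx_0\colon d(x_0,x)\le R\}.
\]
By \eqref{eq:coset} and \eqref{eq:normalize}, we have $h=\delta(\Gamma)$.

The holonomy is trivial on vertex stabilizers. We may therefore write $\rho(x)=\rho(\gamma)$ for $x=\gamma x_0$. This function is constant on $\Gamma_{x_0}$-orbits.

If $\tau(v)$ fixes $\gamma^{-1}x_0$, then $\gamma\tau(v)\gamma^{-1}$ fixes $x_0$, and so
\begin{equation}\label{eq:commensurate}
 \gamma\tau(v)\gamma^{-1}=\tau(\rho(\gamma)v).
\end{equation}
Since $T$ is locally finite, \eqref{eq:commensurate} holds for all $v$ in a finite index subgroup of $L$, which depends on $\gamma$. In particular, $\Lambda$ preserves the rational span $\bQ L$. We call a subspace \emph{rational} if it is spanned by vectors of $L$. The fixed space $\Fix g$ of each $g\in\Lambda$ is rational.

Free homotopy classes correspond to conjugacy classes of $\Gamma$. The least length of a loop in the class of $\gamma$ is $(\ell_T(\gamma)^2+\ell_E(\gamma)^2)^{1/2}$, where $\ell_T$ and $\ell_E$ are the translation lengths on $T$ and on $\bR^n$. Let $\Pi(R,r)$ be the set of classes with $\ell_T\le R$ and $\ell_E\le r$. Then $\Pi(R)\subset\Pi(R,R)$.

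\subsection{Paths in the tree}

Let $\cE$ be the set of oriented edges of $T$, and let $\bar e$ denote the reverse of $e$. Write $e\to e'$ if $e'$ starts where $e$ ends and $e'\ne\bar e$. Write $e\Rightarrow e'$ if a chain of one or more arrows leads from $e$ to $e'$.

\begin{lemma}\label{lem:irreducible}
The graph $(\cE,\to)$ is connected when the directions of its arrows are ignored. Moreover, for all $e,e'\in\cE$ there is $\gamma\in\Gamma$ with $e\Rightarrow\gamma e'$.
\end{lemma}

\begin{proof}
The arrows at a vertex of degree $k$ form a complete bipartite graph $K_{k,k}$ with a perfect matching removed. This graph is connected for $k\ge3$, which gives the first assertion.

For the second, consider the finite directed graph obtained by dividing $(\cE,\to)$ by $\Gamma$. Give the orbit of an arrow $e\to e'$ at a vertex $x$ the weight
\[
 \covol(\Gamma_e\cap\Gamma_{e'})/(\deg x-1),
\]
where the covolume is that of the lattice of translations. The edge $e$ has $\deg x-1$ successors. Splitting them into $\Gamma_e$-orbits shows that the total weight leaving the orbit of $e$ is $\covol(\Gamma_e)$. The same argument applies to the weight entering it.

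Thus a set of orbits that no arrow leaves is also entered by no arrow. By the first assertion, such a set is empty or everything. The quotient graph is therefore strongly connected.
\end{proof}

On $\Gamma$-invariant functions $a\colon\cE\to\bR$, define
\[
 B_0a(e)=\sum_{e\to e'}a(e').
\]
By Lemma~\ref{lem:irreducible}, this is an irreducible nonnegative matrix. Its powers count the spheres of $T$. By the Perron--Frobenius theorem, its spectral radius is $e^h$, and
\begin{equation}\label{eq:growth}
 C^{-1}e^{hR}\le\#\{x\in\Gamma x_0\colon d(x_0,x)\le R\}\le Ce^{hR}.
\end{equation}
Since all degrees are at least three, $h\ge\log2$.

The set
\[
 \Gamma^+=\{\gamma\in\Gamma\colon e_0\Rightarrow\gamma e_0\}
\]
is a semigroup on which $|\cdot|$ is additive. Each $\gamma\in\Gamma^+$ has an axis through $e_0$ and satisfies $\ell_T(\gamma)=|\gamma|$.

\begin{lemma}\label{lem:positive}
\begin{enumerate}
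\item There is a finite set $Z\subset\ker\rho$ such that $Z\gamma Z$ meets $\Gamma^+$ for every $\gamma\in\Gamma$.
\item For $\gamma\in\Gamma^+$, the conjugates of $\gamma$ in $\Gamma^+$ lie in at most $|\gamma|$ orbits under conjugation by $\Gamma_{x_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that for each $e\in\cE$ there is $a\in\ker\rho$ with $e\Rightarrow a\bar e$.

Suppose that all vertex stabilizers act trivially on $T$. Then $\Lambda$ preserves $L$ by \eqref{eq:commensurate}, so $\Lambda$ is finite. The claim follows from Lemma~\ref{lem:irreducible}, applied to the finite index subgroup $\ker\rho$.

Otherwise, some element $a$ fixes the end vertex of an edge $f$ and satisfies $af\ne f$. By Lemma~\ref{lem:irreducible}, we may translate $f$ and conjugate $a$ so that $e\Rightarrow f$. Then $e\Rightarrow f\to a\bar f\Rightarrow a\bar e$, and $\rho(a)=1$.

Now choose $a,b\in\ker\rho$ with $e_0\Rightarrow a\bar e_0$ and $\bar e_0\Rightarrow be_0$. If $\gamma e_0=e_0$, then $ab\gamma\in\Gamma^+$. If not, a chain of arrows leads from $e_0$ or $\bar e_0$ to $\gamma e_0$ or $\gamma\bar e_0$. Hence one of $\gamma$, $a\gamma$, $\gamma b$, $a\gamma b$ lies in $\Gamma^+$. This proves (1).

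For (2), suppose that $\sigma\gamma\sigma^{-1}\in\Gamma^+$. Then $\sigma^{-1}x_0$ lies on the axis of $\gamma$. After multiplying $\sigma$ on the right by a power of $\gamma$, we have at most $|\gamma|$ possibilities for this vertex. Each one determines the coset $\Gamma_{x_0}\sigma$.
\end{proof}

For each $\gamma$, fix an element $\gamma^+\in Z\gamma Z\cap\Gamma^+$. Then
\[
 \rho(\gamma^+)=\rho(\gamma),\qquad |\gamma^+|\le|\gamma|+C,\qquad \|\gamma^+\|\le\|\gamma\|+C.
\]
The element $\gamma^+$ determines $\gamma$ up to boundedly many choices. Likewise, the vertex $\gamma^+x_0$ determines $\gamma x_0$ up to boundedly many choices.

\subsection{The holonomy and the subspace $W$}

The subgroup $\Lambda^0$ is normal and of finite index in $\Lambda$. It is finitely generated because $\Gamma$ is. The spaces $U$ and $W$ are $\Lambda$-invariant. Both are rational, since they are respectively the intersection of the kernels and the sum of the images of $g-1$, for $g\in[\Lambda^0,\Lambda^0]$. The group $\Lambda$ acts on $U$ through a virtually abelian quotient. Put
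\[
 \Omega=(W\cap\bQ L)\setminus\{0\}.
\]

We need Furstenberg's lemma \cite[Corollary 3.2.2]{Zim}. It concerns a subgroup of $PGL_d$ over a local field that preserves a probability measure on projective space. The lemma states that such a subgroup is relatively compact, or has a finite index subgroup that preserves a nonzero proper linear subspace. The idea of changing the field to make a group unbounded is due to Tits \cite{Tit}.

\begin{lemma}\label{lem:mean}
There is no $\Lambda$-invariant mean on $\Omega$.
\end{lemma}

\begin{proof}
The representation of $\Lambda^0$ on $W\cap\bQ L$ is completely reducible. Over a suitable number field $k$, it is a sum of absolutely irreducible representations $W_i$.

Every finite index subgroup of $\Lambda^0$ has the same closure in $O(n)$, because the closure of $\Lambda^0$ is connected. Hence each $W_i$ stays absolutely irreducible for such a subgroup. Also $\dim W_i\ge2$, because $[\Lambda^0,\Lambda^0]$ fixes no nonzero vector of $W$. It follows that the image $\Lambda_i$ of $\Lambda^0$ in $PGL(W_i)$ is infinite.

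View $\Lambda_i$ as a matrix group through its action on $\operatorname{End}(W_i)$. Since it is finitely generated, its entries are $S$-integers for a finite set $S$ of places that contains the archimedean ones. The $S$-integers are discrete in $\prod_{v\in S}k_v$. Thus $\Lambda_i$ is unbounded over some completion $k_v$. By Furstenberg's lemma, it preserves no probability measure on $\mathbb P(W_i\otimes k_v)$.

The set $\Omega$ is covered by the finitely many $\Lambda^0$-invariant sets $\Omega_i$ of vectors whose $W_i$-component is nonzero. An invariant mean would give positive mass to some $\Omega_i$. Normalizing it on $\Omega_i$ and pushing it to the compact space $\mathbb P(W_i\otimes k_v)$ would give an invariant probability measure, a contradiction.
\end{proof}

\section{Entropy and closed geodesics}\label{sec:counting}

We prove two upper estimates and two lower estimates. They are combined in Section~\ref{sec:proof1}.

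\subsection{Holonomies with a prescribed fixed vector}

The next lemma is a form of Kesten's criterion for nonamenability. See \cite{Sta,CDS} for related results on group extensions of shifts and on subgroups of hyperbolic groups. Our group does not act properly on $T$, so we give a proof.

\begin{lemma}\label{lem:kesten}
There are $\kappa>0$ and $C$ such that, for all $u\in\Omega$ and $R\ge0$,
\[
 \#\{x\in\Gamma x_0\colon d(x_0,x)\le R,\ \rho(x)u=u\}\le Ce^{(h-\kappa)R}.
\]
\end{lemma}

\begin{proof}
Consider the maps $f\colon\cE\to\ell^2(\Omega)$ with $f(\gamma e)=\rho(\gamma)f(e)$. They form a Hilbert space, which is a sum of copies of $\ell^2(\Omega)$ indexed by $\Gamma\backslash\cE$. On this space define
\[
 Bf(e)=\sum_{e\to e'}f(e').
\]
Comparison with $B_0$ shows that the spectral radius of $B$ is at most $e^h$.

Suppose that it equals $e^h$. Then there are $z\in\mathbb C$ with $|z|=e^h$ and unit vectors $f_j$ with $Bf_j-zf_j\to0$. Pass to a subsequence along which the limits $a(e)=\lim\|f_j(e)\|$ exist. The function $a$ is nonnegative, nonzero and $\Gamma$-invariant, and $B_0a\ge e^ha$. Pairing with a positive left eigenvector of $B_0$ gives $B_0a=e^ha$. Hence $a$ is positive.

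Thus the triangle inequality for the sum $\sum_{e\to e'}f_j(e')$ becomes an equality in the limit. By uniform convexity,
\[
 \frac{f_j(e')}{\|f_j(e')\|}-\frac z{|z|}\,\frac{f_j(e)}{\|f_j(e)\|}\longrightarrow0
 \qquad\text{whenever }e\to e'.
\]
Put $\xi_j(e)=|f_j(e)|/\|f_j(e)\|$, taking absolute values pointwise on $\Omega$. The first assertion of Lemma~\ref{lem:irreducible} gives $\xi_j(\gamma e_0)-\xi_j(e_0)\to0$ for every $\gamma$. Since $\xi_j(\gamma e_0)=\rho(\gamma)\xi_j(e_0)$, any weak$*$ cluster point of $\xi_j(e_0)^2$ is an invariant mean. This contradicts Lemma~\ref{lem:mean}.

Therefore $\|B^m\|\le Ce^{(h-\kappa)m}$ for some $\kappa\in(0,h)$. For $u\in\Omega$, let $f_u(e)$ be the indicator function of $\rho(x)u$ if $e$ ends at a vertex $x\in\Gamma x_0$, and let $f_u(e)=0$ otherwise. The norm of $f_u$ does not depend on $u$. The number of vertices $x\in\Gamma x_0$ at distance $m\ge1$ from $x_0$ with $\rho(x)u=u$ is
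\[
 \sum_{e\text{ starting at }x_0}(B^{m-1}f_u)(e)(u).
\]
Summing over $m\le R$ proves the lemma.
\end{proof}

\subsection{Sliding a closed geodesic}

In this subsection we assume that every element of $\Lambda$ fixes a nonzero vector of $W$. The orthogonal projection $L_W$ of $L$ is a lattice in $W$, because $U$ and $W$ are rational. For $g\in\Lambda$, the space $W\cap\Fix g$ is rational and nonzero. We may thus define the \emph{height}
\[
 H(g)=\min\{|u|\colon u\in L_W\setminus\{0\},\ gu=u\}.
\]

\begin{lemma}\label{lem:slide}
Let $\Theta\subset\Lambda$ be invariant under conjugation. The number of classes in $\Pi(R,r)$ with holonomy in $\Theta$ is at most
\[
 C(1+r)^n\sum_{\substack{x\in\Gamma x_0,\ \rho(x)\in\Theta\\ d(x_0,x)\le R+C}}\frac1{H(\rho(x))}.
\]
\end{lemma}

\begin{proof}
Choose $b>0$ so that every point of $\bR^n$ lies within $b$ of $L$. Given such a class, choose a representative $\gamma$ whose axis or fixed set in $T$ passes within a bounded distance of $x_0$. Then $|\gamma|\le R+C$.

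Put $g=\rho(\gamma)$. The points of $\bR^n$ that $\gamma$ moves by exactly $\ell_E(\gamma)$ form an affine space $y+\Fix g$. Take a unit vector $w\in W\cap\Fix g$. For each integer $i$ with $0\le i<H(g)/(5b)$, choose $v_i\in L$ within $b$ of $y+3biw$, and put
\[
 \gamma_i=\tau(v_i)^{-1}\gamma\tau(v_i).
\]
Then $|\gamma_i|=|\gamma|$, $\rho(\gamma_i)=g$, and $\|\gamma_i\|=|\gamma\cdot v_i-v_i|\le r+2b$.

These elements are distinct. Indeed, suppose that $\gamma_i=\gamma_j$ with $i\ne j$. Then $\tau(v_i-v_j)$ commutes with $\gamma$, so $g$ fixes $v_i-v_j$. It also fixes the projection $u\in L_W$ of this vector. But $u$ lies within $2b$ of $3b(i-j)w$. Hence
\[
 0<|u|\le5b|i-j|<H(g),
\]
which contradicts the definition of the height.

It follows that each class contributes at least $1/(5b)$ to the sum of $1/H(\rho(\gamma'))$ over the elements with $|\gamma'|\le R+C$, $\|\gamma'\|\le r+2b$ and $\rho(\gamma')\in\Theta$. Now apply \eqref{eq:coset}.
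\end{proof}

\subsection{Critical exponents of kernels}

We return to an arbitrary graph of flat tori. Let $E\subset\bR^n$ be a rational $\Lambda$-invariant subspace, and put
\[
 N_E=\{\gamma\in\Gamma\colon\rho(\gamma)|_E=1\}.
\]
This is a normal subgroup that contains $Z$. Let $P_E(R)$ be the number of pairs of vertices $x,x'\in\Gamma x_0$ within distance $R$ of $x_0$ such that $\rho(x)|_E=\rho(x')|_E$.

\begin{lemma}\label{lem:pairs}
We have $\displaystyle\delta(N_E)\ge\limsup_{R\to\infty}\frac1{2R}\log P_E(R)$.
\end{lemma}

\begin{proof}
By \eqref{eq:normalize}, write each pair as $(\gamma x_0,\gamma'x_0)$ with $\|\gamma\|,\|\gamma'\|\le C$. The element
\[
 \sigma=\gamma^+\,(\gamma'^{-1})^+
\]
lies in $N_E\cap\Gamma^+$ and satisfies $|\sigma|\le2R+C$.

The edge $\sigma e_0$ and the integer $|\gamma^+|$ determine the edge $\gamma^+e_0$. By \eqref{eq:coset}, this leaves boundedly many choices for $\gamma$. Each choice determines $(\gamma'^{-1})^+e_0$, and so leaves boundedly many choices for $\gamma'$. Hence, for $R\ge1$, there are at least $P_E(R)/(CR)$ distinct vertices $\sigma x_0$.
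\end{proof}

\subsection{Closed geodesics in small flats}

The next lemma produces many conjugacy classes. The point is that products of finitely many elements of $N_E$ all centralize one fixed lattice of $E$.

\begin{lemma}\label{lem:lower}
Let $E$ be a rational $\Lambda$-invariant subspace. Suppose that some $g_0\in\Lambda$ fixes no nonzero vector of $E^\perp$. Let $0<t<\delta(N_E)$.

For every large $R$, there is a set of at least $e^{tR}$ edges of the form $\gamma e_0$, with $\gamma\in\Gamma^+$ and $|\gamma|\le R$, that has the following property. If each edge of the set is written as $\gamma e_0$ with $\|\gamma\|\le AR$, then every conjugacy class contains at most $C_{t,A}R^{n+1}$ of the chosen elements $\gamma$.

In particular,
\begin{equation}\label{eq:lower}
 \liminf_{R\to\infty}\frac1R\log\#\Pi(R)\ge\delta(N_E).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t'\in(t,\delta(N_E))$. Choose representatives in $N_E$ of the vertices of $N_Ex_0$ in a suitable large ball. Apply $\gamma\mapsto\gamma^+$ and keep the most frequent length. We obtain an integer $k$ and a finite set $\cB\subset N_E\cap\Gamma^+$ such that $\#\cB\ge e^{t'k}$, every $\beta\in\cB$ has $|\beta|=k$, and the edges $\beta e_0$ are distinct.

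Choose $c>0$ with $|(1-g_0)w|\ge2c|w|$ for all $w\in E^\perp$. We have $\rho(\Gamma^+)=\Lambda$, and the closure of $\Lambda$ is compact. Hence there is a finite set $Y\subset\Gamma^+$ such that, for every $g\in\Lambda$, some $y\in Y$ satisfies $\|g\rho(y)-g_0\|\le c$ in operator norm.

Let $j$ be the largest integer with $jk+\max_{y\in Y}|y|\le R$. For each $(\beta_1,\dots,\beta_j)\in\cB^j$, choose $y$ as above for $g=\rho(\beta_1\cdots\beta_j)$, and take the edge
\[
 \beta_1\cdots\beta_j\,y\,e_0.
\]
The path from $e_0$ to this edge passes through $\beta_1\cdots\beta_ie_0$ after $ik$ steps. It therefore determines $\beta_1,\dots,\beta_j$ in turn. For large $R$, we get at least $e^{tR}$ distinct edges.

An element that sends $e_0$ to such an edge has the form $\gamma=\beta_1\cdots\beta_jy\sigma$ with $\sigma\in\Gamma_{e_0}$. On $E$, the map $\rho(\gamma)$ equals $\rho(y)$. On $E^\perp$, we have $|(1-\rho(\gamma))w|\ge c|w|$. Thus
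\[
 F=\Fix\rho(\gamma)=E\cap\Fix\rho(y)
\]
belongs to a finite list of rational subspaces, and
\begin{equation}\label{eq:transverse}
 \dist(v,F)\le C\,|v-\rho(\gamma)v|\qquad\text{for all }v\in\bR^n.
\end{equation}
Let $L'\subset L$ be a finite index subgroup on which \eqref{eq:commensurate} holds for every element of $\cB\cup Y$. For $v\in L'\cap F$, the element $\tau(v)$ commutes with each $\beta_i$, with $y$ and with $\sigma$. Hence it commutes with $\gamma$.

Suppose now that $\gamma$ and $\gamma'=\tau(v)\gamma\tau(v)^{-1}$ are both among the chosen elements. Then
\[
 |v-\rho(\gamma)v|=|\gamma'\cdot0-\gamma\cdot0|\le2AR.
\]
The image of $L$ in $\bR^n/F$ is a lattice. By \eqref{eq:transverse}, the vector $v$ therefore lies in one of at most $C_{t,A}R^n$ cosets of $L'\cap F$. Its coset determines $\gamma'$. Together with Lemma~\ref{lem:positive}(2), this gives the bound $C_{t,A}R^{n+1}$.

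Finally, by \eqref{eq:normalize} we can choose all the elements with $\|\gamma\|\le C$. Their classes then lie in $\Pi(R+C)$. Letting $t$ tend to $\delta(N_E)$ proves \eqref{eq:lower}.
\end{proof}

\subsection{Examples of graphs of flat tori}\label{sec:examples}

We use the construction of \cite{LM}, with several stable letters. Given orthogonal matrices $g_1,\dots,g_r$ with rational entries, put $L=\bZ^n$ and
\begin{equation}\label{eq:hnn}
 \Gamma=\big\langle L,t_1,\dots,t_r\ \big|\ t_i\,v\,t_i^{-1}=g_iv\ \text{ for }v\in L\cap g_i^{-1}L\big\rangle.
\end{equation}
Let $L$ act on $\bR^n$ by translations and let $t_i$ act by $g_i$. Let $T$ be the Bass--Serre tree. It is regular of degree $2\sum_i[L:L\cap g_i^{-1}L]$. If this degree is at least three, we obtain a graph of flat tori with $\Lambda=\langle g_1,\dots,g_r\rangle$.

\begin{example}
If $n\le2$, then $\Lambda^0$ is abelian and $W=0$. By Theorem~\ref{thm:criterion}, $h_{per}=h$. Thus four is the least dimension of a graph of flat tori with $h_{per}<h$.
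\end{example}

\begin{example}\label{ex:quaternion}
Let $p\equiv1\pmod4$ be prime. Let $\cS_p$ be the set of integral quaternions $q=a_0+a_1\mathbf i+a_2\mathbf j+a_3\mathbf k$ with $q\bar q=p$, where $a_0$ is positive and odd. Identify $\bR^3$ with the pure quaternions, and put $g_q(v)=qvq^{-1}$.

The set $\cS_p$ has $p+1$ elements. If one chooses one element from each pair $\{q,\bar q\}$, the corresponding rotations freely generate a free subgroup of $SO(3)$ \cite{LPS}. Let $M_p$ be the space given by \eqref{eq:hnn} for these rotations.

We claim that $[L:L\cap g_q^{-1}L]=p$. The sublattice is the kernel of $v\mapsto qv\bar q$ modulo $p$. The integral quaternions modulo $p$ form the algebra $M_2(\mathbb F_p)$, in which $q$ and $\bar q$ have rank one. Hence $v\mapsto qv\bar q$ has rank one on this algebra. It vanishes on the scalars, so it has rank one on the pure quaternions. This proves the claim.

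Consequently, $T$ is regular of degree $p(p+1)$, and $h=\log(p^2+p-1)$. For each vertex $x$ and each $q\in\cS_p$, exactly $p$ neighbours of $x$ have holonomy $\rho(x)g_q$.

Since $\Lambda^0$ is not abelian, it is dense in $SO(3)$. Thus $W=\bR^3$, and $M_p$ satisfies the hypothesis of \eqref{eq:gap}.
\end{example}

\begin{example}
In Example~\ref{ex:quaternion}, replace each generator $g_q$ by $-g_q$, and call the resulting space $M'$. Again $W=\bR^3$. The rotation $g_q$ has infinite order, so $-g_q$ fixes no nonzero vector. Hence $h_{per}=h$ for $M'$.

The double cover of $M'$ given by the kernel of $\det\circ\rho$ has the same entropy. Its holonomy is dense in $SO(3)$, so it has strictly smaller periodic entropy.
\end{example}

\subsection{Proof of Theorem~\ref{thm:criterion}}\label{sec:proof1}

We begin with the lower bound in \eqref{eq:bounds}. By \eqref{eq:growth} and Lemma~\ref{lem:positive}(1), the set
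\[
 V(R)=\{\gamma x_0\colon\gamma\in\Gamma^+,\ |\gamma|\le R\}
\]
has at least $e^{hR}/C$ elements for large $R$. Let $D(R)$ be the number of $\Gamma_{x_0}$-orbits that meet it.

In each such orbit, choose a vertex $\gamma x_0$ with $\gamma\in\Gamma^+$ and $\|\gamma\|\le C$. No two of these elements are conjugate under $\Gamma_{x_0}$. By Lemma~\ref{lem:positive}(2),
\[
 \#\Pi(R+C)\ge D(R)/R.
\]
On the other hand, the holonomy is constant on each orbit. The Cauchy--Schwarz inequality gives
\[
 P_{\bR^n}(R)\ge\frac{(\#V(R))^2}{D(R)}\ge\frac{e^{2hR}}{CR\,\#\Pi(R+C)}.
\]
Apply Lemmas~\ref{lem:pairs} and~\ref{lem:lower} with $E=\bR^n$, for which the hypothesis on $E^\perp$ is empty. We obtain
\[
 h_{per}\ge\delta(\ker\rho)\ge h-\tfrac12h_{per}.
\]
This proves \eqref{eq:bounds}.

Suppose next that some element of $\Lambda$ fixes no nonzero vector of $W$. Take $E=U$. The group $\Gamma/N_U$ is finitely generated and virtually abelian, so it has polynomial growth. By \eqref{eq:normalize} and the \v Svarc--Milnor lemma, each vertex of $\Gamma x_0$ within distance $R$ of $x_0$ has a representative of word length $O(R)$. Hence $\rho(x)|_U$ takes only polynomially many values on these vertices.

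By \eqref{eq:growth} and the Cauchy--Schwarz inequality, $P_U(R)\ge e^{2hR-o(R)}$. Lemma~\ref{lem:pairs} gives $\delta(N_U)=h$, and \eqref{eq:equal} follows from \eqref{eq:lower}.

Finally, suppose that every element of $\Lambda$ fixes a nonzero vector of $W$. Let $\kappa$ be given by Lemma~\ref{lem:kesten}, and put $\eta=\kappa/(n+1)$. Apply Lemma~\ref{lem:slide} with $\Theta=\Lambda$ and $r=R$.

By \eqref{eq:growth}, the vertices with $H(\rho(x))\ge e^{\eta R}$ contribute at most $Ce^{(h-\eta)R}$ to the sum. For any other vertex, $\rho(x)$ fixes a nonzero vector of $L_W$ of norm less than $e^{\eta R}$. There are at most $Ce^{n\eta R}$ such vectors, and they all belong to $\Omega$. Heights are bounded below. By Lemma~\ref{lem:kesten}, these vertices therefore contribute at most
\[
 Ce^{n\eta R}e^{(h-\kappa)R}=Ce^{(h-\eta)R}.
\]
Thus $h_{per}\le h-\eta$, which proves \eqref{eq:gap}. \qed

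\section{Axes of quaternionic rotations}\label{sec:axes}

From now on, $M=M_p$. For $g\in\Lambda$, let $|g|_\Lambda$ be its reduced length in the generators $g_q$. We have $L_W=\bZ^3$ and $H(1)=1$. For $g\ne1$, the height $H(g)$ is the norm of a primitive integer vector on the axis of $g$.

\begin{lemma}\label{lem:heights}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $k\ge0$,
\[
 \sum_{|g|_\Lambda=k}\frac1{H(g)}\le C_\varepsilon\,p^{(1/2+\varepsilon)k}.
\]
\end{lemma}

\begin{proof}
We may assume that $k\ge1$. Each $g$ in the sum is conjugation by a nonreal integral quaternion of norm $p^k$. Write this quaternion as $a+bu$, where $a\in\bZ$, $b$ is a positive integer and $u\in\bZ^3$ is primitive. The triple $(a,b,u)$ determines $g$, and
\[
 H(g)=|u|,\qquad a^2+b^2|u|^2=p^k.
\]

We use two classical bounds. A positive integer $m$ has $O_\eta(m^\eta)$ divisors, and it has $O_\eta(m^\eta)$ representations as a sum of two squares. Summing the second bound over one coordinate shows that $m$ has $O_\eta(m^{1/2+\eta})$ representations as a sum of three squares.

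There are at most $3p^{k/2}$ choices of $a$. For each one, $b$ divides the positive integer $p^k-a^2$, so there are $O_\eta(p^{\eta k})$ choices of $b$. The pair $(a,b)$ determines $m=|u|^2\le p^k$. The sum of $1/|u|$ over the corresponding vectors $u$ is $O_\eta(m^\eta)$. Taking $\eta=\varepsilon/2$ proves the lemma.
\end{proof}

\section{Large deviations for the holonomy}\label{sec:deviations}

Let $N_m(g)$ be the number of vertices of $T$ at distance $m$ from $x_0$ with holonomy $g$. Put $d=p^2+p-1$. For $s\ge0$, put
\[
 \mu_s=p^{3/2}(p^s+p^{-s}),\qquad \lambda(s)=\tfrac12\Big(\mu_s+\sqrt{\mu_s^2-4d}\Big).
\]
Since $p^3-d=(p-1)^2(p+1)>0$, we have
\begin{equation}\label{eq:quadratic}
 \lambda(0)=\lambda_p,\qquad \log\lambda(s)=\log\lambda_p+O(s^2)\quad\text{as }s\to0.
\end{equation}
The next computation is a variant of the one behind Grigorchuk's cogrowth formula \cite{Gri}.

\begin{lemma}\label{lem:spherical}
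The number $N_m(g)$ depends only on $k=|g|_\Lambda$. Denote it by $N_{m,k}$. It vanishes for $k>m$, and
\begin{gather}
 \sum_kN_{m,k}\,p^{(1/2+s)k}\le C_s\lambda(s)^m\qquad\text{for every }s\ge0,\label{eq:moment}\\
 \sum_{g\in\Lambda}N_m(g)^2\ge\frac{\lambda_p^{2m}}{C(m+1)^3}.\label{eq:second}
\end{gather}
\end{lemma}

\begin{proof}
The tree $T$ is regular of degree $d+1$. Summation over spheres of radius $m$ in $T$ is a polynomial $Q_m$ in the adjacency operator of $T$. These polynomials satisfy
\[
 Q_0=1,\quad Q_1=\mu,\quad Q_2=\mu^2-d-1,\quad Q_{m+1}=\mu Q_m-dQ_{m-1}\ \ (m\ge2).
\]
Equivalently,
\begin{equation}\label{eq:series}
 \sum_{m\ge0}Q_m(\mu)z^m=\frac{1-z^2}{1-\mu z+dz^2}.
\end{equation}

Let $\mathsf A$ be the adjacency operator of the Cayley tree of $\Lambda$. By Example~\ref{ex:quaternion}, the adjacency operator of $T$ sends $f\circ\rho$ to $(p\mathsf Af)\circ\rho$. Hence, for every function $f$ on $\Lambda$,
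\begin{equation}\label{eq:kernel}
 \sum_gN_m(g)f(g)=\big(Q_m(p\mathsf A)f\big)(1).
\end{equation}
The operator $\mathsf A$ commutes with all automorphisms of the Cayley tree, and $Q_m$ has degree $m$. This proves the first assertions.

Choose a function $\beta\colon\Lambda\to\bZ$ with $\beta(1)=0$ that increases by one along each edge pointing toward a fixed end of the Cayley tree. Each vertex has one neighbour where $\beta$ is larger and $p$ neighbours where it is smaller. Thus $f_s=p^{(1/2+s)\beta}$ satisfies $p\mathsf Af_s=\mu_sf_s$. By \eqref{eq:kernel},
\[
 \sum_gN_m(g)f_s(g)=Q_m(\mu_s).
\]
These numbers are positive. For $\mu=\mu_s$, the pole of \eqref{eq:series} closest to zero is the simple pole $1/\lambda(s)$. Hence $Q_m(\mu_s)$ lies between two positive multiples of $\lambda(s)^m$.

The sphere of radius $k$ in $\Lambda$ contains a point with $\beta=k$. This gives \eqref{eq:moment}.

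For $0\le i\le k$, the same sphere contains at most $p^i$ points with $\beta=k-2i$. So the sum of $f_0$ over the sphere is at most $(k+1)p^{k/2}$, and
\[
 \sum_{k=0}^mN_{m,k}\,p^{k/2}\ge\frac{\lambda_p^m}{C(m+1)}.
\]
The sphere has at least $p^k$ points. The Cauchy--Schwarz inequality now gives \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The entropy was computed in Example~\ref{ex:quaternion}.

We prove item (1). By \eqref{eq:second} and Lemma~\ref{lem:pairs}, we have $\delta(\ker\rho)\ge\log\lambda_p$. Lemma~\ref{lem:lower} with $E=\bR^3$ then gives
\[
 \liminf_{R\to\infty}\frac1R\log\#\Pi(R)\ge\log\lambda_p.
\]
For the upper bound, fix $A\ge1$ and $s>0$. Lemmas~\ref{lem:slide} and~\ref{lem:heights}, followed by \eqref{eq:moment}, give
\begin{equation}\label{eq:upper}
 \#\Pi(R,AR)\le C_{A,s}R^3\sum_{m\le R+C}\sum_kN_{m,k}\,p^{(1/2+s)k}\le C'_{A,s}R^3\lambda(s)^R.
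\end{equation}
Take $A=1$ and let $s\to0$. This proves item (1).

For item (2), apply Lemma~\ref{lem:slide} to the set $\Theta$ of elements whose cyclically reduced length is at least $\theta R$. Each $g\in\Theta$ has $|g|_\Lambda\ge\theta R$. Use Lemma~\ref{lem:heights} with $\varepsilon=s/2$, and then \eqref{eq:moment}. The number of classes in question is at most
\[
 C_sR^3\sum_{m\le R+C}\ \sum_{k\ge\theta R}N_{m,k}\,p^{(1/2+s/2)k}\le C_s'R^3p^{-s\theta R/2}\lambda(s)^R.
\]
By \eqref{eq:quadratic}, we have $p^{-s\theta/2}\lambda(s)<\lambda_p$ for small $s>0$. This proves item (2).

For item (3), take a basis of $\Gamma_{x_0}$ and, for each neighbour $x$ of $x_0$, one element that sends $x_0$ to $x$. Let $S$ consist of these elements and their inverses. By induction on $m$, every vertex at distance $m$ from $x_0$ is $\gamma x_0$ for a product $\gamma$ of $m$ elements of $S$. In particular, $S$ generates $\Gamma$.

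There is a constant $A\ge1$ such that every element of word length at most $R$ satisfies $|\gamma|\le R$ and $\|\gamma\|\le AR$. By \eqref{eq:coset}, the ball of radius $R$ for $S$ therefore has $d^{R+o(R)}$ elements. The conjugacy classes that meet this ball lie in $\Pi(R,AR)$. By \eqref{eq:upper}, there are at most $\lambda_p^{R+o(R)}$ of them.

Conversely, $\Gamma_{e_0}$ has finite index in $\Gamma_{x_0}$. So every edge of $\Gamma e_0$ whose origin lies within distance $R$ of $x_0$ is $\gamma e_0$ for an element $\gamma$ of word length at most $R+C$. Such an element has $\|\gamma\|\le2AR$ for large $R$. Use these elements in Lemma~\ref{lem:lower}, with $E=\bR^3$ and $0<t<\log\lambda_p$. The ball of radius $R+C$ then meets at least $e^{tR}/(C_tR^4)$ conjugacy classes. Letting $t$ tend to $\log\lambda_p$ completes the proof.
\end{proof}

\begin{remark}
Item (2) shows that in $M_p$ a typical free homotopy class has holonomy of sublinear cyclically reduced length. A typical orbit point behaves differently. By \eqref{eq:moment}, at most $Cp^{\theta m/2}\lambda_p^m$ vertices at distance $m$ from $x_0$ have holonomy of reduced length at most $\theta m$. For small $\theta$, this is an exponentially small fraction of the sphere.
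\end{remark}

\end{document}
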